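\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\textbf{Sharp Error Estimates for Linear Elasticity Systems on Perforated Lipschitz Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the convergence rate $O(\e)$, with no logarithmic loss, for linear elasticity systems with bounded measurable coefficients in periodically perforated Lipschitz domains. For boundary data in $H^1$ it holds in $L^{2d/(d-1)}$ and, after adding the corrector, in $H^{1/2}$ and in the square function norm. Already without holes, this removes the logarithm from the Dirichlet estimates of Kenig, Lin and Shen. For every larger finite $p$ we show that the rate $O(\e)$ holds in $L^p$ whenever the effective problem satisfies the matching gradient estimate, as it does in $C^1$ domains; for $p>2d/(d-2)$ the error is first averaged at scale $\e$. For nondegenerate cells this condition is also necessary. The main tool is a bilinear estimate obtained by writing the second-order effective term as a layer potential with an odd kernel.
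\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hypotheses and Main Results}

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and put $\Omega_\e=\Omega\cap\e\omega$. We study the problem
\begin{equation}\label{pde}
\left\{\begin{aligned}
-\nabla\cdot A(x/\e)\nabla u_\e&=F&&\text{in }\Omega_\e,\\
n\cdot A(x/\e)\nabla u_\e&=0&&\text{on }\partial\Omega_\e\cap\Omega,\\
u_\e&=g&&\text{on }\partial\Omega_\e\cap\partial\Omega,
\end{aligned}\right.
\end{equation}
under two hypotheses.
\begin{enumerate}
\item[(H1).] \textbf{The coefficient.} $A=(a_{ij}^{\alpha\beta})$ is real, measurable and $\mathbb Z^d$-periodic on $\omega$. It satisfies $a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta}$, and $\mu_0|\xi|^2\le A\xi\cdot\xi\le\mu_1|\xi|^2$ for symmetric matrices $\xi$, where $\mu_0>0$.
\item[(H2).] \textbf{The reference domain.} $\omega\subset\R^d$ is a connected, $\mathbb Z^d$-periodic open set with Lipschitz boundary.
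\end{enumerate}
The holes need not be bounded, they may meet $\partial\Omega$, and $\omega=\R^d$ is allowed.

Let $Y=[-\frac12,\frac12)^d$ and $\theta=|Y\cap\omega|$. For a matrix $\xi$, let $\chi\xi$ be the periodic solution of $\nabla\cdot A(\xi+\nabla\chi\xi)=0$ in $\omega$ with zero traction on $\partial\omega$ and zero mean over $Y\cap\omega$. With $\widehat A=\theta^{-1}\int_{Y\cap\omega}A(I+\nabla\chi)$, the effective problem is
\begin{equation}\label{pde0}
\cL_0u_0:=-\nabla\cdot\widehat A\nabla u_0=F\quad\text{in }\Omega,\qquad u_0=g\quad\text{on }\partial\Omega.
\end{equation}

Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $s=\frac{2d}{d+1}$ and $s'=\frac{2d}{d-1}$. Put $\cF=|F|+\delta|\nabla F|$ if $\omega\ne\R^d$, and $\cF=|F|$ if $\omega=\R^d$. For $s'\le p<\infty$ we measure the data by
\[
\cN_p=\|g\|_{W^{1,q}(\partial\Omega)}+\|\cF\|_{L^m(\Omega)},\qquad q=\frac{(d-1)p}{d},\quad \frac1m=\frac1p+\frac1d .
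\]
These are the exponents dictated by scaling. In particular $\cN_{s'}=\|g\|_{H^1(\partial\Omega)}+\|\cF\|_{L^s(\Omega)}$. We measure the error by
\[
\|f\|_{p,\e}=\begin{cases}\|f\|_{L^p(\Omega_\e)}&\text{if }(d-2)p\le2d,\\[2pt]
\Big(\displaystyle\int_{\R^d}\Big(\fint_{B(x,\e)}1_{\Omega_\e}|f|^2\Big)^{p/2}dx\Big)^{1/p}&\text{otherwise.}\end{cases}
\]
The average appears only for exponents at which $\chi\in H^1$ no longer implies $\chi\in L^p$. Finally, let $p_\Omega$ be the supremum of the exponents $t$ for which
\begin{equation}\label{RH}
\Big(\fint_{B\cap\Omega}|u|^t\Big)^{1/t}\le C\Big(\fint_{2B\cap\Omega}|u|^2\Big)^{1/2}
\end{equation}
holds for all small balls $B$ centered on $\partial\Omega$ and all $u\in H^1(2B\cap\Omega)$ with $\cL_0u=0$ and $u=0$ on $2B\cap\partial\Omega$. By Lemma \ref{lem:range}, $p_\Omega=\infty$ if $d\le3$, and $p_\Omega\ge\frac{2d}{d-3}$ if $d\geq4$.

\begin{theorem}[sharp error estimates]\label{thm:main}
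Assume \emph{(H1)} and \emph{(H2)}, and let $0<\e\ll1$.
\begin{itemize}
\item In every bounded Lipschitz domain,
\begin{equation}\label{main1}
\|u_\e-u_0\|_{L^{\frac{2d}{d-1}}(\Omega_\e)}\lesssim\e\Big\{\|g\|_{H^1(\partial\Omega)}+\|\cF\|_{L^{\frac{2d}{d+1}}(\Omega)}\Big\},
\end{equation}
and, for $s'<p<p_\Omega$,
\begin{equation}\label{main2}
\|u_\e-u_0\|_{p,\e}\lesssim\e\big\{\|\nabla u_0\|_{L^p(\Omega)}+\cN_p\big\}.
\end{equation}
\item If $\Omega$ is a $C^1$ domain, then for every $s'\le p<\infty$,
\begin{equation}\label{main3}
\|u_\e-u_0\|_{p,\e}\lesssim\e\,\cN_p .
\end{equation}
\end{itemize}
\end{theorem}

The first estimate follows from a bound for
\begin{equation}\label{w}
w_\e=u_\e-u_0-\e\chi(\cdot/\e)U,\qquad U=S_\e(\psi\nabla u_0).
\end{equation}
The smoothing operator $S_\e$ and the cut-off $\psi$ are defined in Subsection \ref{notation}, and the extension operator $P_\e$ in Subsection \ref{ss:ext}.

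\begin{theorem}[$H^{1/2}$ and square function estimates]\label{thm:half}
Assume \emph{(H1)} and \emph{(H2)}, and let $0<\e\ll1$. In every bounded Lipschitz domain,
\begin{align}
\|P_\e w_\e\|_{H^{1/2}(\Omega)}&\lesssim\e\,\cN_{s'},\label{half}\\
\Big(\int_{\Omega_\e}|\nabla w_\e|^2(\delta+\e)\,dx\Big)^{1/2}&\lesssim\e\big\{\|g\|_{H^1(\partial\Omega)}+\|\cF\|_{L^2(\Omega)}\big\}.\label{square}
\end{align}
\end{theorem}

Define a tensor $\mathcal B$ by $\mathcal B\xi\cdot\xi'=\int_{Y\cap\omega}\chi\xi\cdot\chi\xi'$. Call the cell \emph{nondegenerate} if $\chi\xi\not\equiv0$ for every symmetric $\xi\ne0$. This holds, for instance, for a homogeneous material with bounded holes (Remark \ref{rem:nondeg}).

\begin{theorem}[optimality]\label{thm:opt}
Assume \emph{(H1)} and \emph{(H2)}, and let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item If $\cN_{s'}<\infty$ and $2\le p<\infty$, then
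\begin{equation}\label{lower}
\liminf_{\e\to0}\e^{-1}\|u_\e-u_0\|_{p,\e}\gtrsim\|\mathcal B\nabla u_0\|_{L^p(\Omega)}.
\end{equation}
\item Let $s'\le p<\infty$. If the effective problem satisfies
\begin{equation}\label{grad}
\|\nabla u_0\|_{L^p(\Omega)}\le C\cN_p\quad\text{for all data},
\end{equation}
then \eqref{main3} holds for all data. For a nondegenerate cell the converse is also true.
\end{itemize}
\end{theorem}

Thus, for a nondegenerate cell, the rate $\e$ cannot be improved unless $u_0$ is a rigid displacement, and the condition $\nabla u_0\in L^p$ in \eqref{main2} is necessary.

\begin{remark}
With holes, some regularity of $F$ is needed. If $g=0$ and $F=1_{\Omega\setminus\Omega_\e}F_0$, then $u_\e=0$, while $u_0\to(1-\theta)\cL_0^{-1}F_0$.
\end{remark}

\begin{remark}\label{rem:general}
The proofs of Theorems \ref{thm:main} and \ref{thm:half} apply equally to symmetric scalar equations and to symmetric systems with the Legendre condition. One replaces symmetric gradients by gradients and rigid displacements by constants. We make no claim about $p=\infty$, about Neumann conditions on $\partial\Omega$, or about \eqref{main2} for $p\ge p_\Omega$.
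\end{remark}

\subsection{Relation to Previous Works on Error Estimates}

\textbf{Perforated domains.} The rate $O(\e^{1/2})$ in $H^1$ is due to Oleinik, Shamaev and Yosifian \cite{OSY} for smooth data and coefficients, and to Russell \cite{Ru} for rough ones. The closest work is that of Wang, Xu and Zhao \cite[Theorem 1.1]{WXZ}, who assume that the holes are bounded and separated. They obtain the rate $\e^{5/6}\ln^{2/3}(1/\e)$ in $L^2$ for Lipschitz domains. For $C^{1,\eta}$ domains they obtain $\e^{1-\tau/2}\ln^{1/2}(1/\e)$ in $L^p$, where $p=\frac{2d}{d-1-\tau}$ and $0<\tau<1$, and the same rate for the square function. For these exponents $m<2$, so our norms of the data are dominated by theirs. Theorems \ref{thm:main} and \ref{thm:half} replace each of these rates by $\e$.

\textbf{Domains without holes.} The rate $O(\e)$ in $L^2$ is known when the effective problem has $H^2$ regularity; see Griso \cite{Gr} and Suslina \cite{Su}, whose duality argument we use. Shen \cite{S17} proved $\|u_\e-u_0\|_{L^{2d/(d-1)}}\lesssim\e\|u_0\|_{H^2}$ in Lipschitz domains. In the recent work of Senik \cite{Se} the order $\e$ is likewise tied to second derivatives of the effective solution. Such regularity fails in general Lipschitz domains, even for smooth data.

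For $F\in L^2$, $g\in H^1(\partial\Omega)$ and H\"older coefficients, Kenig, Lin and Shen \cite{KLS} obtained $\e|\ln\e|^{1/2+\sigma}$ in $L^2$, for any $\sigma>0$, and $\e|\ln\e|$ for the $H^{1/2}$ norm and the square function. They left open whether the logarithm in the $L^2$ estimate is necessary. Xu \cite{Xu} obtained an $L^2$ rate with a logarithm for measurable coefficients. To our knowledge these were the best results for general Lipschitz domains. By \eqref{main1} and Remark \ref{rem:general}, the logarithm is not necessary for the Dirichlet problem.

\subsection{Outline of the Ingredients}

Let $\phi$ solve an adjoint effective problem. Duality leads to a term
\[
\e\int_{\{\delta>\e\}}b(x/\e)\,\nabla^2u_0\cdot\nabla\phi\,dx
\]
with $b$ periodic. If absolute values are taken, each dyadic layer $\{\delta\sim2^j\e\}$ may contribute $O(\e)$, and a logarithm appears. We proceed as follows.
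\begin{enumerate}
\item Replacing $b$ by its mean gains a factor $\e/\delta$, which is summable over the layers.
\item The remaining integral has constant coefficients and is bounded by cancellation (Lemma \ref{lem:bilinear}). This is an estimate in the spirit of Dahlberg's bilinear inequality \cite{Da}. We prove it by solving $\cL_0u_1=-\nabla\cdot c\nabla^2h$, for $\cL_0h=0$, with a layer potential whose kernel is odd.
\item Estimate \eqref{main1} is scale invariant and holds in every Lipschitz domain, so it can be used locally. A real-variable argument of the type introduced by Caffarelli and Peral \cite{CP} and Shen \cite{S05}, applied to $u_\e-u_0$ itself, then gives the larger exponents.
\end{enumerate}

\subsection{Organization of the Paper}

Section \ref{s:pre} contains preliminaries, and Section \ref{s:H1} the energy estimate. Section \ref{s:half} proves Theorem \ref{thm:half} and \eqref{main1}. Section \ref{s:Lp} completes the proof of Theorem \ref{thm:main}, and Section \ref{s:opt} proves Theorem \ref{thm:opt}. The Appendix states the results quoted for constant coefficients and derives the layer estimates for $u_0$; it does not depend on Sections \ref{s:H1}--\ref{s:opt}.

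\subsection{Notation}\label{notation}

\begin{enumerate}
\item \emph{Estimates.} The constants in $\lesssim$ and the threshold in $\e\ll1$ may depend on $d,\mu_0,\mu_1,\omega,p$ and $\Omega$. In Sections \ref{s:pre}--\ref{s:half} and in the Appendix they depend on $\Omega$ only through its diameter and Lipschitz character.
\item \emph{Geometry.} $O_t=\{x\in\Omega:\delta(x)<t\}$, and $\delta_\e=\delta+\e$ on $\R^d$. The cut-off $\psi\in C_c^\infty(\Omega;[0,1])$ vanishes on $O_{3\e}$, equals $1$ on $\Omega\setminus O_{4\e}$, and satisfies $|\nabla\psi|\lesssim\e^{-1}$.
\item \emph{Functions.} We write $\|\cdot\|_t$ for the norm of $L^t(\R^d)$; functions given only on $\Omega$ are extended by zero. The symmetric gradient is $e(v)$, and $(f)^*$ is the nontangential maximal function. For periodic $b$ we put $b^\e=b(\cdot/\e)$ and $\langle b\rangle=\int_Yb$. We set $l=1_\omega$, extend $A$ by zero to the holes, and put $\bar A=\theta\widehat A$.
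\item \emph{Operators.} $S_\e f=\varrho_\e*f$, where $\varrho_\e=\e^{-d}\varrho(\cdot/\e)$ and $\varrho\in C_c^\infty(B(0,\frac12))$ is even and nonnegative with integral $1$. Also
\[
f^\sharp(x)=\sup_{B(x,d\e)}|f|,\quad Mf(x)=\fint_{B(x,2d\e)}|f|,\quad [f]_\e=\sup_{|y|\le2d\e}\|f(\cdot+y)-f\|_2 .
\]
\end{enumerate}

\section{Preliminaries}\label{s:pre}

Let $V_\e(\Omega)$ be the closure in $H^1(\Omega_\e)$ of the restrictions of functions in $C_c^\infty(\Omega;\R^d)$. Its elements, extended by zero, belong to $H^1(\e\omega)$. Put
\[
a_\e(u,v)=\int_\Omega A^\e\nabla u\cdot\nabla v,\qquad a_0(u,v)=\int_\Omega\bar A\nabla u\cdot\nabla v .
\]
The weak solution of \eqref{pde} is the function $u_\e\in u_0+V_\e(\Omega)$ such that $a_\e(u_\e,\phi)=\int_{\Omega_\e}F\cdot\phi$ for all $\phi\in V_\e(\Omega)$. It exists and is unique by \eqref{korn} below.

\subsection{Extension Theories}\label{ss:ext}

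The next lemma is a variant of the constructions in \cite{ACDP,OSY}.

\begin{lemma}[extension]\label{lem:ext}
There are $R>1$ and a linear extension operator $P:H^1_{\rm loc}(\overline\omega)\to H^1_{\rm loc}(\R^d)$ that commutes with integer translations and preserves rigid displacements. On $B(x,1)$ the function $Pv$ depends only on $v|_{\omega\cap B(x,R)}$, and
\[
\|e(Pv)\|_{L^2(B(x,1))}\lesssim\|e(v)\|_{L^2(\omega\cap B(x,R))}.
\]
\end{lemma}

\begin{proof}
For each $r$ there is a connected finite union $G_r$ of bounded Lipschitz domains with $\omega\cap B(0,r)\subset G_r\subset\omega$. To obtain it, cover $\overline\omega\cap\overline{B(0,r)}$ by balls and boundary charts, and join the pieces by chains of balls in $\omega$. If $\Pi_r$ is the $L^2(G_r)$-projection onto rigid displacements, Korn's inequality gives $\|v-\Pi_rv\|_{H^1(G_r)}\lesssim\|e(v)\|_{L^2(G_r)}$.

Take $\zeta\in C_c^\infty(B(0,d))$ whose integer translates sum to $1$. Reflection in boundary charts gives a linear extension $Qv$ of $\zeta v$ from $\omega$ to $\R^d$, supported in a fixed ball, with $\|Qv\|_{H^1(\R^d)}\lesssim\|v\|_{H^1(G_d)}$. The function $P_0v=\zeta\Pi_dv+Q(v-\Pi_dv)$ equals $\zeta v$ on $\omega$, and on all of $\R^d$ if $v$ is rigid. Let $P$ be the sum of the conjugates of $P_0$ by all integer translations. For $x\in Y$ and a fixed large $r$, the map $P:H^1(G_r)\to H^1(B(x,1))$ is bounded. Applying it to $v-\Pi_rv$ gives the estimate.
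\end{proof}

Let $P_\e$ be the rescaled operator. For $v\in V_\e(\Omega)$, the function $Z=P_\e v$ vanishes at distance greater than $R\e$ from the support of $v$. Korn's first inequality gives
\begin{equation}\label{korn}
\|Z\|_{H^1(\R^d)}^2\lesssim\|e(Z)\|_2^2\lesssim a_\e(v,v).
\end{equation}
Integrating along vertical segments in the boundary charts of $\Omega$, we also get
\begin{equation}\label{layerZ}
\e^{-1}\|Z\|_{L^2(O_{4\e})}+\e^{-1/2}\|Z\|_{L^2(\partial\Omega)}\lesssim\|\nabla Z\|_2 .
\end{equation}

\begin{lemma}[Caccioppoli's inequality]\label{lem:cacc}
Let $\zeta$ be smooth and supported in a ball of radius $r\ge\e$, with $|\zeta|\le1$ and $|\nabla\zeta|\lesssim1/r$. Suppose that $\zeta z\in V_\e(\Omega)$, put $Z=P_\e(\zeta z)$, and assume $|a_\e(z,\zeta Z)|\le\kappa\|\nabla Z\|_2$. Then
\[
r^{-1}\|Z\|_2+\|\nabla Z\|_2\lesssim\kappa+r^{-1}\|z\|_{L^2(\Omega_\e\cap\operatorname{supp}\zeta)}.
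\]
\end{lemma}

\begin{proof}
By symmetry, $a_\e(\zeta z,\zeta z)=a_\e(z,\zeta Z)+\int_\Omega A^\e(z\otimes\nabla\zeta)\cdot(z\otimes\nabla\zeta)$. Use \eqref{korn} and Poincar\'e's inequality for $Z$, which is supported in a ball of radius $Cr$.
\end{proof}

Lemma \ref{lem:ext} and Korn's inequality on the torus show that the cell problem is well posed. We extend $\chi$ by $P$, so that $\chi\in H^1(Y)\subset L^{s'}(Y)$ is periodic, and we put $N=I+\nabla\chi$. The identity $\bar A\xi\cdot\xi'=\langle AN\xi\cdot N\xi'\rangle$ shows that $\bar A$ has the symmetries in (H1). It is also elliptic. Indeed, for symmetric $\xi$ and $\mathbb X=\xi y+\chi\xi$, the function $P\mathbb X-\xi y$ is periodic, so $|\xi|^2=|\langle e(P\mathbb X)\rangle|^2\lesssim\bar A\xi\cdot\xi$.

\subsection{Periodic Cancellations}

\begin{lemma}[flux corrector]\label{lem:flux}
There is a periodic tensor $\varpi\in L^2(Y)$ such that, for $G\in C_c^\infty(\Omega;\R^{d\times d})$ and $Z\in H^1(\Omega)$,
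\begin{equation}\label{flux}
\int_\Omega A^\e\big(G+\nabla(\e\chi^\e G)\big)\cdot\nabla Z=\int_\Omega(\bar AG+\e\varpi^\e\nabla G)\cdot\nabla Z .
\end{equation}
\end{lemma}

\begin{proof}
The tensor $AN-\bar A$ is periodic, has mean zero, and is divergence free in $\R^d$. Hence $(AN-\bar A)_{ij}=\partial_kE_{kij}$ with periodic $E_{kij}=-E_{ikj}\in H^1(Y)$; see \cite[Lemma 3.1]{KLS}. By antisymmetry, $\int\partial_k(E^\e_{kij}G_j)\cdot\partial_iZ=0$. So \eqref{flux} holds with $\varpi_{kij}=a_{ik}\chi_j-E_{kij}$.
\end{proof}

\begin{lemma}\label{lem:per}
Let $1\le t<\infty$ and $a\in\R$, and let $b$ be periodic. Then
\begin{gather}
\|\delta_\e^ab^\e f\|_t\lesssim\|b\|_{L^t(Y)}\|\delta_\e^af^\sharp\|_t,\quad
\|\delta_\e^af^{\sharp\sharp}\|_t\lesssim\|\delta_\e^af^\sharp\|_t,\quad
\|\delta_\e^aMf\|_t\lesssim\|\delta_\e^af\|_t,\label{per1}\\
\Big|\int(b^\e-\langle b\rangle)f\Big|\lesssim\e\|b\|_{L^1(Y)}\|(\nabla f)^\sharp\|_1\qquad\text{for }f\in C^1_c(\R^d),\label{per2}\\
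(S_\e f)^\sharp\lesssim Mf,\qquad\|S_\e f-f\|_2+\e\|(\nabla S_\e f)^\sharp\|_2\lesssim[f]_\e .\label{per3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int f=\int\big(\fint_{x+\e Y}f\big)dx$, and $\delta_\e$ is comparable to a constant on each ball of radius $2d\e$. Together with a finite covering, this gives \eqref{per1}. The integral in \eqref{per2} equals $\int\fint_{x+\e Y}(b^\e(y)-\langle b\rangle)(f(y)-f(x))\,dy\,dx$, which gives \eqref{per2}. Since $\int\nabla\varrho=0$, we have $\e(\nabla S_\e f)^\sharp(x)\lesssim\fint_{|y|<2d\e}|f(x+y)-f(x)|\,dy$. The rest of \eqref{per3} is immediate.
\end{proof}

We treat the source term as in \cite{WXZ}. Write $l-\theta=\nabla\cdot\Psi$ with $\Psi$ bounded and periodic. For $\zeta\in H^1(\Omega)$ with compact support in $\Omega$, integration by parts gives
\begin{equation}\label{source}
\Big|\int_\Omega(l^\e-\theta)F\cdot\zeta\Big|\lesssim\e\int_\Omega\cF\,\big(|\nabla\zeta|+\delta^{-1}|\zeta|\big)\lesssim\e\|\cF\|_s\|\nabla\zeta\|_{s'} .
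\end{equation}
The last step is Hardy's inequality. If $\omega=\R^d$, the left side is zero.

\section{Convergence Rates in $H^1$-norm}\label{s:H1}

In this section and the next we assume $\cN_{s'}\le1$ and write $W=P_\e w_\e$. We use the decomposition $u_0=v+h$ and the function $H=\psi\nabla^2h$ of Lemma \ref{lem:layer}.

\begin{lemma}[weak formulation]\label{lem:weak}
For $\phi\in H^1_0(\Omega)$,
\begin{equation}\label{weak}
a_\e(w_\e,\phi)=\int_\Omega(l^\e-\theta)F\cdot\phi+\int_\Omega f\cdot\nabla\phi,
\end{equation}
where $f=(\bar A-A^\e)(\nabla u_0-U)-\e\varpi^\e\nabla U$ satisfies $\|f\|_2\lesssim\e^{1/2}$.
\end{lemma}

\begin{proof}
Combine the equation for $u_\e$, the identity $a_0(u_0,\phi)=\theta\int F\cdot\phi$, and \eqref{flux} with $G=U$. The bound follows from \eqref{per1}, \eqref{L2} and \eqref{L3}.
\end{proof}

\begin{lemma}[$H^1$-error estimate]\label{lem:H1}
We have $\|W\|_{H^1(\R^d)}\lesssim\e^{1/2}$ and $\|W\|_{L^2(\partial\Omega)}\lesssim\e$.
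\end{lemma}

\begin{proof}
Let $\phi\in V_\e(\Omega)$ and $Z=P_\e\phi$, with $\|\nabla Z\|_2\le1$. Put $\zeta=S_\e(\psi Z)$. By \eqref{layerZ}, $\|\nabla(\psi Z)\|_2\lesssim1$. Young's inequality gives $\|\nabla\zeta\|_{s'}\lesssim\e^{-1/2}$. The inequality $\|u\|_{L^{s'}}^2\lesssim\|u\|_{L^2}\|u\|_{H^1}$ on $\Omega$ gives
\[
\|\psi Z-\zeta\|_{s'}+\|(1-\psi)Z\|_{L^{s'}(\Omega)}\lesssim\e^{1/2}.
\]
Therefore \eqref{source}, applied to $\zeta$, and \eqref{weak} yield $|a_\e(w_\e,\psi Z)|\lesssim\e^{1/2}$.

The function $(1-\psi)\phi\in V_\e(\Omega)$ vanishes outside $O_{4\e}$. By \eqref{per1} and \eqref{L2}, $\|\nabla(u_0+\e\chi^\e U)\|_{L^2(O_{4\e})}\lesssim\e^{1/2}$. The equation for $u_\e$ now gives
\[
|a_\e(w_\e,(1-\psi)\phi)|\lesssim\|F\|_s\|(1-\psi)Z\|_{L^{s'}(\Omega)}+\e^{1/2}\lesssim\e^{1/2}.
\]
Take $\phi$ proportional to $w_\e$, and use \eqref{korn} and \eqref{layerZ}.
\end{proof}

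\section{Convergence Rates in $H^{1/2}$-norm}\label{s:half}

Fix $\Phi\in C_c^\infty(\Omega;\R^d)$ with $\|\Phi\|_{H^{-1/2}(\R^d)}\le1$. Let $\phi\in H^1_0(\Omega)$ solve $-\nabla\cdot\bar A\nabla\phi=\Phi$, and put
\[
\varphi=S_\e(\psi\phi)\in C_c^\infty(\Omega),\qquad\varphi_\e=\varphi+\e\chi^\e\nabla\varphi\in H^1_0(\Omega).
\]

\begin{lemma}[adjoint problem]\label{lem:dual}
For every $Z\in H^1(\Omega)$,
\begin{align}
\Big|a_0(\phi,Z)-\int_\Omega\Phi\cdot Z\Big|&\lesssim\|Z\|_{L^2(\partial\Omega)},\label{D1}\\
|a_\e(\varphi_\e,Z)-a_0(\phi,Z)|&\lesssim\e^{1/2}\|\nabla Z\|_{L^2(\Omega)}.\label{D2}
\end{align}
Moreover,
\begin{gather}
\|\nabla\phi\|_{L^2(O_{4\e})}+\|\nabla((1-\psi)\phi)\|_2+\|\nabla\varphi-\nabla\phi\|_2\lesssim\e^{1/2},\label{D3}\\
\|(\nabla^2\varphi)^\sharp\|_2+\|\delta_\e^{-1}(\nabla\varphi)^\sharp\|_2\lesssim\e^{-1/2},\qquad\|(\nabla\varphi)^\sharp\|_{s'}\lesssim1 .\label{D4}
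\end{gather}
\end{lemma}

\begin{proof}
Let $h_Z$ solve $\cL_0h_Z=0$ with the same trace as $Z$. Then $a_0(\phi,Z)=\int\Phi\cdot(Z-h_Z)$, and \eqref{D1} follows from \eqref{A1}. In particular,
\begin{equation}\label{D5}
|a_0(\phi,Z)|\lesssim\|Z\|_{H^{1/2}(\Omega)}+\|Z\|_{L^2(\partial\Omega)}.
\end{equation}

We next use translations, as in \cite{Sa}. For $|y|\le1$ put $u=\phi(\cdot+y)-\phi$ and $Z=u(\cdot-y)-u$. The square of the right side of \eqref{D5} is at most $C\|Z\|_2\|Z\|_{H^1(\R^d)}\lesssim|y|\,\|\nabla u\|_2^2$. Since $\|\nabla u\|_2^2\lesssim\int_{\R^d}\bar A\nabla u\cdot\nabla u=a_0(\phi,Z)$, we obtain
\[
\|\nabla\phi(\cdot+y)-\nabla\phi\|_2\lesssim|y|^{1/2}.
\]
In each boundary chart, a translation of length $Ct$ moves $O_t$ out of $\Omega$, where $\nabla\phi=0$. Hence $\|\nabla\phi\|_{L^2(O_t)}\lesssim t^{1/2}$ for small $t$, and for all $t$ by the energy estimate. Summing over dyadic layers gives $\|\delta_\e^{-1}\nabla\phi\|_2\lesssim\e^{-1/2}$. Poincar\'e's inequality in the layer gives $\|\nabla((1-\psi)\phi)\|_2\lesssim\e^{1/2}$. Consequently $[\nabla(\psi\phi)]_\e\lesssim\e^{1/2}$ and $\|\delta_\e^{-1}\nabla(\psi\phi)\|_2\lesssim\e^{-1/2}$. Lemma \ref{lem:per} now yields \eqref{D3} and the first part of \eqref{D4}.

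Given $G\in C_c^\infty(\Omega;\R^{d\times d})$, solve $\nabla\cdot\bar A\nabla Z=\nabla\cdot G$ in $\R^d$ with the fundamental solution. Then $\|Z\|_{W^{1,s}(\Omega)}\lesssim\|G\|_s$ and $\int G\cdot\nabla\phi=a_0(\phi,Z)$. The space $W^{1,s}(\Omega)$ embeds in $H^{1/2}(\Omega)$ and has traces in $L^2(\partial\Omega)$. So \eqref{D5} gives $\|\nabla\phi\|_{s'}\lesssim1$. By Hardy's inequality $\|\nabla(\psi\phi)\|_{s'}\lesssim1$, which completes \eqref{D4}.

Finally, \eqref{D2} follows from \eqref{flux} with $G=\nabla\varphi$, together with \eqref{per1}, \eqref{D3} and \eqref{D4}.
\end{proof}

The following lemma is the step at which the logarithm is removed.

\begin{lemma}[bilinear estimate]\label{lem:bilinear}
For every constant tensor $c$,
\[
\Big|\int_\Omega\psi\,c\nabla^2h\cdot\nabla\phi\Big|\lesssim|c| .
\]
\end{lemma}

\begin{proof}
Assume $|c|\le1$. Put $G_k=1_\Omega\partial_kh$, and let $\sigma$ be surface measure on $\partial\Omega$. We write $\bar a_{ij}$ for the matrix blocks of $\bar A$. By \eqref{A2}, we may apply the divergence theorem on interior approximating domains and pass to the limit. In the sense of distributions on $\R^d$, this gives
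\[
\partial_i(\bar a_{ij}G_j)=-n_i\bar a_{ij}\partial_jh\,\sigma,\qquad
\partial_jG_k-\partial_kG_j=(n_k\partial_jh-n_j\partial_kh)\,\sigma .
\]
Therefore
\begin{equation}\label{Geq}
\bar a_{ij}\partial_i\partial_jG_k=\partial_i\big[\bar a_{ij}(\partial_jG_k-\partial_kG_j)\big]+\partial_k\partial_i(\bar a_{ij}G_j)=\partial_i(\nu_{ik}\sigma)
\end{equation}
for a density $\nu$ with $\|\nu\|_{L^2(\partial\Omega)}\lesssim1$.

Define $u_1\in L^2(\R^d)$, through the Fourier transform, by
\[
\nabla\cdot\bar A\nabla u_1=\nabla\cdot c\nabla G\quad\text{in }\R^d .
\]
The multiplier taking $G$ to $u_1$ is even and homogeneous of degree $0$. By \eqref{Geq}, the multiplier taking $\nu\sigma$ to $G$ is odd and homogeneous of degree $-1$. Both are smooth away from the origin. Hence $u_1=K*(\nu\sigma)$, where $K$ is odd, homogeneous of degree $1-d$, and smooth away from the origin. By \eqref{A3} and \eqref{A5},
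\begin{equation}\label{u1}
\|u_1\|_{L^2(\Omega)}+\e^{-1/2}\|u_1\|_{L^2(O_{4\e})}+\|\delta^{1/2}\nabla u_1\|_{L^2(\Omega)}\lesssim1 .
\end{equation}

The field $J=c\nabla^2h-\bar A\nabla u_1$ is smooth and divergence free in $\Omega$. So $\int J\cdot\nabla(\psi\phi)=0$, which can be rearranged as
\[
\int\psi\,c\nabla^2h\cdot\nabla\phi=a_0(\psi u_1,\phi)-\int\bar A(u_1\otimes\nabla\psi)\cdot\nabla\phi-\int J\cdot(\phi\otimes\nabla\psi).
\]
On the support of $\nabla\psi$, the $L^2$ norms of $u_1\otimes\nabla\psi$ and $J$ are $O(\e^{-1/2})$, by \eqref{u1} and \eqref{A2}. Those of $\nabla\phi$ and $\phi\otimes\nabla\psi$ are $O(\e^{1/2})$, by \eqref{D3}. Thus the last two integrals are $O(1)$. The first term equals $\int\Phi\cdot\psi u_1$. By \eqref{A4} and \eqref{u1}, it is bounded by a multiple of
\[
\|\psi u_1\|_{H^{1/2}(\Omega)}\lesssim\|u_1\|_{L^2(\Omega)}+\|\delta^{1/2}\nabla(\psi u_1)\|_2\lesssim1 .\qedhere
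\]
\end{proof}

\begin{lemma}[structure of the residual]\label{lem:res}
The field $f$ in \eqref{weak} can be written as $f=f_1+f_2-\e\varpi^\e H$, where
\[
\Big(\fint_{x+\e Y}|f_1|^2\Big)^{1/2}\lesssim\e\big(M(|\nabla^2v|^s)(x)\big)^{1/s},\qquad\|\delta_\e f_2\|_2\lesssim\e^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\Omega\setminus O_{10d\e}$. There $U=S_\e\nabla v+S_\e\nabla h$. Put
\[
f_1=1_\Sigma\big\{(\bar A-A^\e)(\nabla v-S_\e\nabla v)-\e\varpi^\e S_\e\nabla^2v\big\}.
\]
Its bound follows from the Sobolev--Poincar\'e inequality on $B(x,2d\e)$, since $s\ge\frac{2d}{d+2}$.

On $\Omega\setminus\Sigma$ we have $\delta_\e\lesssim\e$, and $f_2=f+\e\varpi^\e H$ has $L^2$ norm $O(\e^{1/2})$ by Lemma \ref{lem:weak} and \eqref{L1}. On $\Sigma$,
\[
f_2=(\bar A-A^\e)(\nabla h-S_\e\nabla h)+\e\varpi^\e(\nabla^2h-S_\e\nabla^2h).
\]
Because $\varrho$ is even, Taylor's formula gives $|f_2|\lesssim\e^2(1+|\varpi^\e|)(\nabla H)^\sharp$ there. Now use \eqref{per1} and \eqref{L2}.
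\end{proof}

\medskip\noindent\textbf{The proof of Theorem \ref{thm:half} and of \eqref{main1}.}

\emph{Step 1: duality.} By \eqref{D1}, \eqref{D2}, Lemma \ref{lem:H1} and \eqref{weak},
\[
\int_\Omega\Phi\cdot W=a_\e(w_\e,\varphi_\e)+O(\e)=\int(l^\e-\theta)F\cdot\varphi_\e+\int f\cdot\nabla\varphi_\e+O(\e).
\]
The term containing $F$ is $O(\e)$. Indeed, \eqref{source} applies to $\varphi$, and $\|\chi^\e\nabla\varphi\|_{s'}\lesssim1$ by \eqref{per1} and \eqref{D4}. Next, $\nabla\varphi_\e=N^\e\nabla\varphi+\e\chi^\e\nabla^2\varphi$, and the second summand has $L^2$ norm $O(\e^{1/2})$, as does $f$. It remains to estimate $\int f\cdot N^\e\nabla\varphi$.

By Lemma \ref{lem:res} and \eqref{D4},
\begin{align*}
\int|f_1||N^\e\nabla\varphi|&\lesssim\int\Big(\fint_{x+\e Y}|f_1|^2\Big)^{1/2}(\nabla\varphi)^\sharp(x)\,dx\lesssim\e\|\nabla^2v\|_s\|(\nabla\varphi)^\sharp\|_{s'}\lesssim\e,\\
\int|f_2||N^\e\nabla\varphi|&\lesssim\|\delta_\e f_2\|_2\,\|\delta_\e^{-1}(\nabla\varphi)^\sharp\|_2\lesssim\e .
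\end{align*}
The last term is $-\e\int b^\e H\cdot\nabla\varphi$, where $b=N^T\varpi\in L^1(Y)$. By \eqref{per2}, \eqref{L1}, \eqref{L2} and \eqref{D4},
\[
\Big|\int(b^\e-\langle b\rangle)H\cdot\nabla\varphi\Big|\lesssim\e\|\delta_\e(\nabla H)^\sharp\|_2\|\delta_\e^{-1}(\nabla\varphi)^\sharp\|_2+\e\|H^\sharp\|_2\|(\nabla^2\varphi)^\sharp\|_2\lesssim1 .
\]
Also $\|H\|_2\|\nabla\varphi-\nabla\phi\|_2\lesssim1$, and $|\int\langle b\rangle H\cdot\nabla\phi|\lesssim1$ by Lemma \ref{lem:bilinear}. We conclude that $|\int_\Omega\Phi\cdot W|\lesssim\e$.

The dual of $H^{1/2}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^{-1/2}(\R^d)$; see \cite[Theorems 3.29 and 3.30]{Mc}. This proves \eqref{half}. Since $H^{1/2}(\Omega)\subset L^{s'}(\Omega)$, and $\|\chi^\e U\|_{s'}\lesssim1$ by \eqref{L1}, we also obtain \eqref{main1}.

\emph{Step 2: the square function.} Assume in addition that $\|\cF\|_2\le1$. Then $\|\nabla^2v\|_2\lesssim1$, so Lemma \ref{lem:res} and \eqref{L1} give $\|\delta_\e^{1/2}f\|_2\lesssim\e$. Cover $\Omega$ by Whitney balls $B$ such that $4B\subset\Omega$ and the balls $2B$ have bounded overlap. Those of radius less than $\e$ lie in $O_{C\e}$, and Lemma \ref{lem:H1} bounds their contribution to \eqref{square}.

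Let $B$ have radius $r\ge\e$, and let $W_{2B}$ be the mean of $W$ on $2B$. Apply Lemma \ref{lem:cacc} to $z=w_\e-W_{2B}$ with a cut-off supported in $2B$. By \eqref{weak} and the first inequality in \eqref{source}, we may take $\kappa\lesssim\|f\|_{L^2(2B)}+\e\|\cF\|_{L^2(2B)}$. Hence
\[
r\int_{B\cap\Omega_\e}|\nabla w_\e|^2\lesssim\int_{2B}\!\int_{2B}\frac{|W(x)-W(y)|^2}{|x-y|^{d+1}}\,dx\,dy+\int_{2B}\delta\,(|f|^2+\e^2\cF^2).
\]
Summing over $B$ and using \eqref{half} proves \eqref{square}.\qed

\section{Convergence Rates in $L^p$-norm}\label{s:Lp}

The first lemma is a form of Shen's real-variable method \cite{S05}. For versions truncated at a small scale, see \cite{AD,S20}. We include a proof of the form we need.

\begin{lemma}[real method]\label{lem:real}
Let $2<p<t<\infty$, $N_0,\Lambda\ge1$ and $r_1>0$. There is $\eta=\eta(d,p,t,N_0)\in(0,1)$ with the following property. Let $\cE\in L^2(\R^d)$, $0\le G\in L^p(\R^d)$ and $r_*>0$. Suppose that for each $B=B(x,r)$ with $r_*\le r\le r_1$ there is $R_B$ such that
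\begin{align*}
\Big(\fint_B|\cE-R_B|^2\Big)^{1/2}&\le\eta\Big(\fint_{\Lambda B}|\cE|^2\Big)^{1/2}+G(x),\\
\Big(\fint_B|R_B|^t\Big)^{1/t}&\le N_0\Big(\fint_{\Lambda B}|\cE|^2\Big)^{1/2}+G(x).
\end{align*}
Then $\cM(x)=\sup_{r\ge r_*}(\fint_{B(x,r)}|\cE|^2)^{1/2}$ satisfies $\|\cM\|_p\le C(\|G\|_p+\|\cE\|_2)$, with $C$ independent of $r_*$.
\end{lemma}

\begin{proof}
The function $\cM$ is bounded and lies in weak $L^2$, so it lies in $L^p$. Let $T>6^{d/2}$ and $\lambda>\lambda_0:=|B(0,r_1/6)|^{-1/2}\|\cE\|_2$. For $x$ in the set $\mathcal S=\{\cM>T\lambda,\ G\le\eta\lambda\}$, let $r_x\in[r_*,r_1/6)$ be the largest radius with $\fint_{B(x,r_x)}|\cE|^2=\lambda^2$. Choose disjoint balls $B_i=B(x_i,r_{x_i})$, with $x_i\in\mathcal S$, such that the balls $5B_i$ cover $\mathcal S$.

If $x\in5B_i$ and $r\ge r_{x_i}$, then $\fint_{B(x,r)}|\cE|^2\le6^d\lambda^2$. So on $\mathcal S\cap5B_i$ the Hardy--Littlewood maximal function of $1_{6B_i}|\cE|^2$ exceeds $T^2\lambda^2$. Use the hypothesis on $6B_i$, and the weak type inequalities with exponents $1$ and $t/2$. They give
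\[
|\mathcal S\cap5B_i|\le\beta|B_i|,\qquad\beta=C(d,t)\big(\eta^2+N_0^tT^{-t}\big).
\]
Since $\cM\ge2^{-d/2}\lambda$ on $B_i$, it follows that
\[
|\{\cM>T\lambda\}|\le\beta\,|\{\cM\ge2^{-d/2}\lambda\}|+|\{G>\eta\lambda\}|.
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>\lambda_0$. For $\lambda\le\lambda_0$ use the weak $L^2$ bound. The result is
\[
T^{-p}\|\cM\|_p^p\le2^{dp/2}\beta\|\cM\|_p^p+\eta^{-p}\|G\|_p^p+C\|\cE\|_2^p .
\]
Choose $T$ large and then $\eta$ small, so that $2^{dp/2}\beta\le T^{-p}/2$.
\end{proof}

From now on $\cE=1_{\Omega_\e}(u_\e-u_0)$. For a ball $B$ of radius $r$, put
\[
\cD(B)=\Big(r^{-d}\!\int_{B\cap\Omega}|\nabla u_0|^2\Big)^{\frac12}+\Big(r^{1-d}\!\int_{B\cap\partial\Omega}|\nabla_{\tan}g|^2\Big)^{\frac12}+r\Big(r^{-d}\!\int_{B\cap\Omega}\cF^s\Big)^{\frac1s}.
\]

\begin{lemma}[local approximation]\label{lem:local}
Let $2<t<p_\Omega$. There are $\Lambda,K_0\ge1$ and $r_1>0$ such that, for every ball $B$ of radius $r\in[K_0\e,r_1]$, there is $R_B$ with
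\begin{align*}
\Big(\fint_B|\cE-R_B|^2\Big)^{1/2}&\lesssim\Big(\frac\e r\Big)^{1/2}\Big(\fint_{\Lambda B}|\cE|^2\Big)^{1/2}+\e\cD(\Lambda B),\\
\Big(\fint_B|R_B|^t\Big)^{1/t}&\lesssim\Big(\fint_{\Lambda B}|\cE|^2\Big)^{1/2}+\e\cD(\Lambda B).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $B$ meets $\Omega$. If $5B\subset\Omega$, put $\mathcal C_\tau=\tau B$. Otherwise take graph coordinates centered at a point of $5B\cap\partial\Omega$, with Lipschitz constant $M_0$, and put
\[
\mathcal C_\tau=\{|x'|<6\tau r,\ |x_d|<60(M_0+1)\tau r\}.
\]
In both cases $B\subset\mathcal C_1$ and $\mathcal C_5\subset\Lambda B$ for a fixed $\Lambda$. Let $D_\tau=\mathcal C_\tau\cap\Omega$. By rescaling we may take $r=1$ and $\e\le1/K_0$. The domains $D_\tau$, $1\le\tau\le5$, are then uniformly Lipschitz.

\emph{Step 1: removing the data.} The function $u_0$ is a limit of Lipschitz functions simultaneously in $H^1(D_5)$ and in $H^1(\mathcal C_5\cap\partial\Omega)$. To see this in the boundary case, subtract the extension of $g$ that is constant in $x_d$. By the co-area formula there is therefore $\tau\in(4,5)$ with
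\[
u_0\in H^1(\partial D_\tau),\qquad\|\nabla_{\tan}u_0\|_{L^2(\partial D_\tau)}\lesssim\cD(\Lambda B).
\]
Let $v_\e$ solve \eqref{pde} in the domain $D_\tau$, with source $F$ and boundary data $u_0$. The corresponding effective solution is $u_0$, and $\operatorname{dist}(\cdot,\partial D_\tau)\le\delta$ in $D_\tau$. After subtracting a constant from both solutions, \eqref{main1} gives
\begin{equation}\label{loc1}
\|v_\e-u_0\|_{L^2(D_\tau\cap\e\omega)}\lesssim\e\cD(\Lambda B).
\end{equation}

\emph{Step 2: homogenizing the remainder.} The function $z=u_\e-v_\e$ satisfies $a_\e(z,\cdot)=0$ on $V_\e(D_\tau)$. Take $\zeta\in C_c^\infty(\mathcal C_4)$ equal to $1$ on $\mathcal C_3$. Then $\zeta z\in V_\e(D_\tau)$. By Lemma \ref{lem:cacc} and \eqref{loc1}, the function $Z=P_\e(\zeta z)$ satisfies
\[
\|Z\|_{H^1(\R^d)}\lesssim\gamma:=\|\cE\|_{L^2(\Lambda B)}+\e\cD(\Lambda B).
\]
Let $\psi$ be the cut-off for $\Omega$. By \eqref{layerZ} in $D_\tau$,
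\begin{equation}\label{loc2}
\e^{-1}\|(1-\psi)Z\|_{L^2(D_2)}+\|\nabla((1-\psi)Z)\|_{L^2(D_2)}\lesssim\gamma .
\end{equation}
Let $X\in H^1_0(D_2)$ solve $\cL_0X=\cL_0(\psi Z)$. Given $\Phi\in C_c^\infty(D_2)$ with $\|\Phi\|_2\le1$, let $\phi$ and $\varphi_\e$ be the functions of Lemma \ref{lem:dual} for the domain $D_2$. Then
\[
\int\Phi\cdot X=a_0(\phi,Z)-a_0(\phi,(1-\psi)Z).
\]
Since $a_\e(\varphi_\e,Z)=a_\e(z,\varphi_\e)=0$, the first term is $O(\e^{1/2}\gamma)$ by \eqref{D2}. The second term involves only the $4\e$-layer of $D_2$, so it is $O(\e^{1/2}\gamma)$ by \eqref{D3} and \eqref{loc2}. Hence $\|X\|_2\lesssim\e^{1/2}\gamma$.

The function $u=\psi Z-X$ solves $\cL_0u=0$ in $D_2$ and vanishes on $\mathcal C_2\cap\partial\Omega$. By \eqref{RH}, interior estimates and a covering, $\|u\|_{L^t(D_1)}\lesssim\|u\|_{L^2(D_2)}\lesssim\gamma$. Put $R_B=1_{\Omega_\e}u$. On $B\cap\Omega_\e$ we have $\cE-R_B=(v_\e-u_0)+(1-\psi)Z+X$, and the lemma follows.
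\end{proof}

\begin{lemma}[range of exponents]\label{lem:range}
We have $p_\Omega=\infty$ if $d\le3$, and $p_\Omega\ge\frac{2d}{d-3}$ if $d\ge4$. If \eqref{grad} holds for some $p\in[s',\infty)$, then $p<p_\Omega$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{RH}, rescaled so that $B$ has radius $1$. On a small boundary cylinder, choose a good slice as in Step 1 above. Then \eqref{A2} and the embedding $H^{1/2}\subset L^{s'}$ apply to $\nabla u$. With a covering and Caccioppoli's inequality, we get $\|u\|_{W^{1,s'}(B\cap\Omega)}\lesssim\|u\|_{L^2(2B\cap\Omega)}$. Sobolev's embedding gives the first assertion.

Now let $d\ge4$ and assume \eqref{grad}. We claim that, for $g=0$,
\begin{equation}\label{grad2}
\|\nabla u_0\|_p\lesssim\|F\|_m .
\end{equation}
By density we may take $F\in C_c^\infty(\Omega)$. Let $B_j$ be Whitney balls with $4B_j\subset\Omega$, such that the balls $3B_j$ have bounded overlap. Write $F=\sum F_j$, where the $F_j$ live on disjoint sets contained in the $B_j$. Take standard cut-offs $\zeta_j\in C_c^\infty(3B_j)$ equal to $1$ on $2B_j$. With $\Gamma$ the fundamental solution of $\cL_0$, put $u'=\sum\zeta_j\,\Gamma*F_j$. The Hardy--Littlewood--Sobolev inequality gives $\|\nabla u'\|_p^p\lesssim\sum\|F_j\|_m^p\le\|F\|_m^p$. Moreover $\cL_0u'=F+F'$, where
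\[
|F'|+\delta|\nabla F'|\lesssim\sum_j1_{3B_j}\fint_{B_j}|F_j| .
\]
The right side has $L^m$ norm at most $C\|F\|_m$. Applying \eqref{grad} to $u'-u_0$ proves \eqref{grad2}.

Interpolation with the energy estimate gives $\|\nabla u_0\|_t\lesssim\|F\|_{td/(d+t)}$ for $2\le t\le p$. This inequality is scale invariant. Apply it to $\zeta u$, with $u$ as in \eqref{RH} and $\zeta$ a cut-off, noting that $|\cL_0(\zeta u)|\lesssim|\nabla u|+|u|$. Finitely many steps with nested cut-offs give $\|u\|_{W^{1,p}(B\cap\Omega)}\lesssim\|u\|_{L^2(2B\cap\Omega)}$. By Sobolev's embedding, \eqref{RH} holds with an exponent larger than $p$.
\end{proof}

\medskip\noindent\textbf{The proof of Theorem \ref{thm:main}.}
Estimate \eqref{main1} has been proved. Let $s'<p<t<p_\Omega$ and put $\cD^*(x)=\sup_{r>0}\cD(B(x,r))$. We claim that
\begin{equation}\label{Dstar}
\|\cD^*\|_p\lesssim\|\nabla u_0\|_p+\cN_p .
\end{equation}
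For the first term of $\cD$ this is the maximal theorem. For the third it is the Hardy--Littlewood--Sobolev inequality from $L^{m/s}$ to $L^{p/s}$, which applies because $m>s$. For the second, consider the operator
\[
Tk(x)=\sup_{r>0}r^{1-d}\int_{B(x,r)\cap\partial\Omega}|k|\,d\sigma .
\]
It maps $L^\infty(\partial\Omega)$ to $L^\infty(\R^d)$. The set $\{Tk>\lambda\}$ is covered by the fivefold dilates of disjoint balls whose radii satisfy $\sum r_i^{d-1}\le\lambda^{-1}\|k\|_{L^1(\partial\Omega)}$. So $T$ maps $L^1(\partial\Omega)$ to weak $L^{d/(d-1)}(\R^d)$. Since $q>2$, Marcinkiewicz interpolation shows that $T$ maps $L^{q/2}(\partial\Omega)$ to $L^{p/2}(\R^d)$. This proves \eqref{Dstar}.

By Lemma \ref{lem:local}, the hypotheses of Lemma \ref{lem:real} hold with $G=C\e\cD^*$ and $r_*=K\e$, where $K$ is a large fixed number. By \eqref{main1}, $\|\cE\|_2\lesssim\e\cN_p$. Hence
\[
\|\cM\|_p\lesssim\e\big\{\|\nabla u_0\|_p+\cN_p\big\}.
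\]
Since $(\fint_{B(x,\e)}|\cE|^2)^{1/2}\lesssim\cM(x)$, this proves \eqref{main2} when $(d-2)p>2d$.

Suppose that $(d-2)p\le2d$, and let $B=B(x,\e)$. Apply Lemma \ref{lem:cacc} to $z=u_\e-u_0$, with a cut-off supported in $2B$ and equal to $1$ on $B$. Here $a_\e(z,\zeta Z)=\int l^\e F\cdot\zeta Z-a_\e(u_0,\zeta Z)$ and $\|Z\|_{s'}\lesssim\e^{1/2}\|\nabla Z\|_2$. So we may take $\kappa\lesssim\e^{d/2}\cD(2B)$. Sobolev's inequality for $Z$ gives
\[
\Big(\fint_B|\cE|^p\Big)^{1/p}\lesssim\Big(\fint_{2B}|\cE|^2\Big)^{1/2}+\e\cD(2B)\lesssim\cM(x)+\e\cD^*(x).
\]
Taking the $L^p$ norm in $x$ completes the proof of \eqref{main2}.

Finally, in a $C^1$ domain one has, for $1<p<\infty$, the standard estimate
\[
\|u_0\|_{W^{1,p}(\Omega)}\lesssim\|F\|_{W^{-1,p}(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)};
\]
see, for example, \cite{S17}. For $p\ge s'$, the embeddings $L^m\subset W^{-1,p}$ and $W^{1,q}(\partial\Omega)\subset W^{1-1/p,p}(\partial\Omega)$ then give \eqref{grad}. So \eqref{main3} follows from Lemma \ref{lem:range}, \eqref{main1} and \eqref{main2}.\qed

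\section{Optimality}\label{s:opt}

\noindent\textbf{The proof of Theorem \ref{thm:opt}.}
Fix $\Xi\in C_c^\infty(\Omega;\R^{d\times d})$. By \eqref{w},
\[
\frac1\e\int\cE\cdot\chi^\e\Xi=\int l^\e\,\chi^\e U\cdot\chi^\e\Xi+\frac1\e\int W\cdot(l\chi)^\e\Xi .
\]
Since $l\chi$ has mean zero, it is the divergence of a periodic $H^1$ field. After an integration by parts, the last term is at most $C_\Xi\|W\|_{H^1(\R^d)}$, which tends to zero by Lemma \ref{lem:H1}. By \eqref{per2} and Lemma \ref{lem:layer}, the first term on the right tends to $\int\mathcal B\nabla u_0\cdot\Xi$.

On the other hand, averaging over balls of radius $\e$ gives
\[
\Big|\int\cE\cdot\chi^\e\Xi\Big|\lesssim\int\Big(\fint_{B(x,\e)}|\cE|^2\Big)^{1/2}\Xi^\sharp(x)\,dx\le\|u_\e-u_0\|_{p,\e}\|\Xi^\sharp\|_{p'} .
\]
As $\|\Xi^\sharp\|_{p'}\to\|\Xi\|_{p'}$, taking the supremum over $\Xi$ proves \eqref{lower}.

If \eqref{grad} holds, then $p<p_\Omega$ by Lemma \ref{lem:range}, and \eqref{main3} follows from \eqref{main1} or \eqref{main2}. Conversely, suppose that the cell is nondegenerate and \eqref{main3} holds. The tensor $\mathcal B$ vanishes on skew matrices and is positive definite on symmetric ones, so $|\mathcal B\nabla u_0|\gtrsim|e(u_0)|$. Then \eqref{lower} gives $\|e(u_0)\|_p\lesssim\cN_p$. Korn's inequality in $L^p(\Omega)$ and the energy estimate yield \eqref{grad}.\qed

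\begin{remark}\label{rem:nondeg}
Let $A$ be constant on $\omega$, and suppose that $\R^d\setminus\overline\omega$ has a bounded component. If $\xi$ is symmetric and $\chi\xi\equiv0$, then $(A\xi)n=0$ on $\partial\omega$. The normals of a bounded hole span $\R^d$, so $A\xi=0$ and $\xi=0$. Thus such a cell is nondegenerate.
\end{remark}

\section{Appendix}\label{s:app}

Adding $c(\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha})$ to $\widehat a_{ij}^{\alpha\beta}$ does not change $\cL_0$. For small $c>0$ the new tensor is symmetric and positive definite on all matrices. So the theory of symmetric elliptic systems applies to $\cL_0$.

\begin{theorem}[known estimates in Lipschitz domains]
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item \emph{(\cite{DKV,Ga,DKPV}; see \cite[Theorem 2.1 and the proof of Lemma 4.1]{KLS}.)} If $h\in H^1(\Omega)$ and $\cL_0h=0$, then
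\begin{equation}\label{A1}
\|h\|_{H^{1/2}(\Omega)}\lesssim\|h\|_{L^2(\partial\Omega)}.
\end{equation}
If the trace of $h$ lies in $H^1(\partial\Omega)$, then $\nabla h$ has nontangential limits a.e., and
\begin{equation}\label{A2}
\|(\nabla h)^*\|_{L^2(\partial\Omega)}+\|\nabla h\|_{H^{1/2}(\Omega)}+\|\delta^{1/2}\nabla^2h\|_{L^2(\Omega)}\lesssim\|h\|_{H^1(\partial\Omega)}.
\end{equation}
\item \emph{(\cite{CMM} and \cite[Theorem 1.3]{HMMM}.)} Let $K\in C^\infty(\R^d\setminus\{0\})$ be odd and homogeneous of degree $1-d$. For $\nu\in L^2(\partial\Omega)$, the function $u=K*(\nu\sigma)$ satisfies
\begin{equation}\label{A3}
\|(u)^*\|_{L^2(\partial\Omega)}+\|\delta^{1/2}\nabla u\|_{L^2(\Omega)}\le C_K\|\nu\|_{L^2(\partial\Omega)}.
\end{equation}
\item \emph{(\cite[pp.~181--182]{JK}; see also \cite[Lemma 8.11.3]{S18}.)} For $u\in H^1(\Omega)$,
\begin{equation}\label{A4}
\|u\|_{H^{1/2}(\Omega)}\lesssim\|u\|_{L^2(\Omega)}+\|\delta^{1/2}\nabla u\|_{L^2(\Omega)}.
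\end{equation}
\end{enumerate}
\end{theorem}

We also use the following consequence of Fubini's theorem:
\begin{equation}\label{A5}
\|u\|_{L^2(O_t)}\lesssim t^{1/2}\|(u)^*\|_{L^2(\partial\Omega)}\qquad\text{for all }t>0.
\end{equation}
Estimates of the next kind, and the decomposition behind them, go back to \cite{KLS,S17,Xu}.

\begin{lemma}[layer and co-layer type estimates]\label{lem:layer}
Let $\|g\|_{H^1(\partial\Omega)}+\|F\|_s\le1$. Then $u_0=v+h$ in $\Omega$, where $\|v\|_{W^{2,s}(\R^d)}\lesssim1$, $\cL_0h=0$ and $\|h\|_{H^1(\partial\Omega)}\lesssim1$. If $F\in L^2$, then also $\|\nabla^2v\|_2\lesssim\|F\|_2$. With $H=\psi\nabla^2h$,
\begin{gather}
\|U^\sharp\|_{s'}+\|\delta_\e^{1/2}H^\sharp\|_2+\e^{1/2}\|H^\sharp\|_2\lesssim1,\label{L1}\\
\|\delta_\e^{-1}\nabla u_0\|_2+\|\delta_\e^{-1}U^\sharp\|_2+\|(\nabla U)^\sharp\|_2+\|\delta_\e(\nabla H)^\sharp\|_2\lesssim\e^{-1/2},\label{L2}\\
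\|\nabla u_0-U\|_2\lesssim\e^{1/2}.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
Let $v$ be $\Gamma*(1_\Omega F)$ times a fixed cut-off equal to $1$ near $\overline\Omega$, where $\Gamma$ is the fundamental solution of $\cL_0$. The bounds for $v$ are the Calder\'on--Zygmund estimates. The space $W^{1,s}$ embeds in $H^{1/2}\subset L^{s'}$, and it has traces in $L^2$ on the boundary graphs and their translates. Hence $\|h\|_{H^1(\partial\Omega)}\lesssim1$ and $\|\nabla v\|_{L^2(\{\delta<t\})}\lesssim t^{1/2}$. With \eqref{A2} and \eqref{A5}, we get
\[
\|\nabla u_0\|_{s'}\lesssim1,\qquad\|\nabla u_0\|_{L^2(O_t)}\lesssim t^{1/2}\quad\text{for all }t>0.
\]
Summing over dyadic layers gives $\|\delta_\e^{-1}\nabla u_0\|_2\lesssim\e^{-1/2}$.

Next, $[\psi\nabla h]_\e\lesssim\e\|\nabla(\psi\nabla h)\|_2\lesssim\e^{1/2}$ by \eqref{A2} and \eqref{A5}. Also
\[
[\psi\nabla v]_\e\lesssim[\nabla v]_\e+\|\nabla v\|_{L^2(\{\delta<C\e\})}\lesssim\e^{1/2}.
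\]
All the assertions about $U$ now follow from Lemma \ref{lem:per}.

Interior estimates for $\cL_0$ on balls of radius $\e$ give $H^\sharp\lesssim M(1_{\Omega\setminus O_{2\e}}|\nabla^2h|)$ and
\[
(\nabla H)^\sharp\lesssim M\big(1_{\Omega\setminus O_{2\e}}|\nabla^3h|+\e^{-1}1_{O_{5\e}\setminus O_{2\e}}|\nabla^2h|\big).
\]
On balls of radius comparable to $\delta$, they give
\[
\|\delta\nabla^3h\|_{L^2(\Omega\setminus O_{2\e})}\lesssim\|\nabla^2h\|_{L^2(\Omega\setminus O_\e)}\lesssim\e^{-1/2}.
\]
The assertions about $H$ follow from \eqref{A2} and \eqref{per1}.
\end{proof}

\end{document}
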